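\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}
\newtheorem*{theoA}{Theorem 1.3}
\newtheorem*{theoB}{Theorem 2.5}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Almost Gotzmann linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorems of Macaulay and Gotzmann describe the least possible growth of a space of
forms under multiplication by linear forms. We prove a stability form of these theorems,
and we prove it on every smooth complex projective variety. If the growth of a linear
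system $V$ is within a factor $1+\delta$ of the minimum, then $V$ agrees with a complete
linear system up to a proportion $O(\delta+(\dim V)^{-1/m})$ of its dimension, where $m$ is
the dimension of the variety. The class of this complete system is nearly proportional to
the hyperplane class. The orders of the error terms are best possible. We also prove an
exact growth bound and a persistence theorem in large degree on an arbitrary projective
variety.
\end{abstract}

\section*{Introduction}
The ground field is $\CC$. Let $R=\CC[x_1,\dots,x_n]$ have the standard grading, and put
$m=n-1\ge1$. A product of two vector spaces always means the span of the products of their
elements. For subspaces $V$ and $W$ of one vector space we put
\[ \dist(V,W)=\dim(V+W)-\dim(V\cap W). \]
For spaces spanned by monomials this is the size of the symmetric difference.

Every integer $a>0$ has a unique expansion $a=\sum_{i=p}^{m}\binom{a_i+i}{i}$ with
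$a_m\ge\dots\ge a_p\ge0$ and $p\ge1$. Put $a\up{m}=\sum_{i=p}^m\binom{a_i+i+1}{i}$.

\begin{theo}[Macaulay \cite{Ma}]
If $V\subset R_d$ has dimension $a$, then $\dim R_1V\ge a\up{m}$. Equality holds for
lexsegments.
\end{theo}

\begin{theo}[Gotzmann \cite{Go}]
If $V$ attains Macaulay's bound, then so does $R_iV$ for every $i\ge0$.
\end{theo}

A space attaining the bound is called a \emph{Gotzmann space}. Murai \cite{Mu} found the
dimensions in which the lexsegment is essentially the only monomial Gotzmann space, and he
described all monomial Gotzmann spaces in three variables. Two questions lie beyond such
classifications. What does $V$ look like when the bound is only nearly attained? And what
remains of the theory when $\PP^m$ is replaced by a variety on which there are no
lexsegments? We answer both questions for spaces of large dimension.

Let $X\subset\PP^N$ be a variety (reduced and irreducible) of dimension $m\ge1$ and degree
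$e$. We use the following notation.
\begin{itemize}
\item[(i)] $B$ is the space of linear forms on $\PP^N$, and $H$ is the hyperplane class.
\item[(ii)] $L$ is an arbitrary line bundle on $X$, and $V$ is a subspace of $H^0(X,L)$.
The \emph{growth} of $V$ is $\partial V=\dim BV-\dim V$.
\item[(iii)] For an effective Cartier divisor $E$, we regard $H^0(X,L(-E))$ as the space
of sections of $L$ vanishing on $E$.
\item[(iv)] For $k\ge0$, we put $v_k(t)=e\,t^k/k!$ if $t\ge0$, and $v_k(t)=0$ if $t<0$.
\end{itemize}
Taking $L=\OO_X(d)$ covers the graded components of all ideals in the homogeneous
coordinate ring of $X$. None of our constants depends on $L$.

We first obtain an exact bound, together with persistence.

\begin{theoA}
Let $P$ be an integer-valued polynomial with leading term $e\,t^m/m!$. There is an integer
$j_0$, depending only on $P$, such that the following hold whenever $j\ge j_0$ and
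$\dim V\ge P(j)$.
\begin{itemize}
\item[(i)] $\dim BV\ge P(j+1)$.
\item[(ii)] If equality holds, then for all $i\ge0$ we have $\dim B^iV=P(j+i)$ and
$B^iV=H^0(X,F(i))$, where $F\subset L$ is the subsheaf generated by $V$.
\end{itemize}
\end{theoA}

In particular, for every ideal sheaf $I\ne0$ and all large $j$, the space $H^0(X,I(j))$
has the least growth among all linear systems of its dimension on $X$. It also follows that
\[ \dim V=v_m(y)\quad\Longrightarrow\quad \partial V\ge v_{m-1}(y-c), \]
where $c$ depends only on $m$ and $e$ (Corollary \ref{radius}). Our main result describes
the spaces for which this inequality is nearly an equality. Fix a norm on the real
N\'eron--Severi space $N^1(X)$.

\begin{theoB}
Suppose that $X$ is smooth. There are constants $C,\eta_0>0$, depending only on
$X\subset\PP^N$ and the norm, with the following property. Let $y>0$ and $\delta\ge0$
satisfy
\[ \dim V=v_m(y),\qquad \partial V\le(1+\delta)\,v_{m-1}(y),\qquad
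\eta:=\delta+1/y\le\eta_0 . \]
Then there is an effective divisor $E$ such that $D=L(-E)$ satisfies the following.
\begin{itemize}
\item[(i)] $\dist(V,H^0(X,D))\le C\eta\dim V$.
\item[(ii)] The class $\alpha=c_1(D)-yH$ satisfies $|\alpha\cdot H^{m-1}|\le C\eta y$ and
$\|\alpha\|\le C\sqrt{\eta}\,y$.
\item[(iii)] The space $V^*=V\cap H^0(X,D)$ satisfies
$|\dim B^iV^*-v_m(y+i)|\le C\eta\,v_m(y+i)$ for all $i\ge0$.
\end{itemize}
\end{theoB}

Thus a linear system of almost minimal growth is almost complete. By (iii), its almost
minimal growth persists in all degrees once a small part is discarded. For the polynomial
ring, the theorem says that a space which nearly attains Macaulay's bound is close to
$G\,R_j$ for a single form $G$ (Proposition \ref{poly}). The orders of the errors in (i)
and of the bound for $\|\alpha\|$ cannot be improved, and $V^*$ cannot be replaced by $V$ in
(iii). We point out two limitations. The constants depend on $X$, and so on $n$ in the
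polynomial case. Also, errors are measured relative to $\dim V$, so the theorem does not
detect the finer structure of a subspace of small codimension.

Equality in Macaulay's theorem was studied geometrically by Bigatti, Geramita and Migliore
\cite{BGM}, and growth that misses the bound by one was studied by Chiantini and Migliore
\cite{CM}. In Theorem \ref{main} the bound may be missed by a fixed proportion of the
growth. Macaulay's theorem has been extended to special rings that have lexsegment ideals,
for instance in \cite{CL} and \cite{GMP}. For a general variety, the leading term of our
lower bound is the one suggested by the Brunn--Minkowski inequality of Kaveh and Khovanskii
\cite{KK}. Inverse theorems for products of subspaces in function fields of curves are
proved in \cite{BCZ} and \cite{CZ}.

Theorem \ref{main} is a linear counterpart of stability theorems for sets. These include
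Keevash's theorem on shadows \cite{Ke} and the lattice theorem of Barber, Erde, Keevash and
Roberts \cite{BEKR}. The closest in form is the theorem of Figalli and Zhang \cite{FZ},
where the distance to a polytope with prescribed facet directions is linear in the
isoperimetric deficit. Such results can be applied to an initial space of $V$, but they do
not produce the divisor $E$.

Our induction by hyperplane sections follows Green's proof of the theorems of Macaulay and
Gotzmann \cite{Gr1}. Differentiation along a moving linear section, used in Lemmas
\ref{derivative} and \ref{lifting}, is a technique of Green \cite{Gr2} and Fl\o ystad
\cite{Fl}. The regularity argument in Section 1 is in the style of Bayer and Stillman
\cite{BS}. For the theorems of Bertini and Kodaira, the Hodge index theorem and
Riemann--Roch, we refer to \cite{La}.

We prove Theorem \ref{exact} in Section 1 and Theorem \ref{main} in Section 2. In Section 3
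we return to the polynomial ring and give examples.

\section{Proof of Theorem \ref{exact}}
For $x\in B$ not vanishing on $X$, let $X_x$ be the subscheme $X\cap\{x=0\}$, and put
\[ V:x^i=\{g\in H^0(X,L(-i))\mid x^ig\in V\}. \]
The $i$th \emph{slice} $V_i$ is the image of $V:x^i$ in $H^0(X_x,L(-i))$. The kernel of
$V:x^i\to V_i$ is $x(V:x^{i+1})$. Hence
\begin{equation}\label{sum}
\dim (V:x^i)=\sum_{l\ge i}\dim V_l .
\end{equation}
If $BV\subset V'\subset H^0(X,L(1))$, then $BV_i\subset V'_i$ and $V\subset V':x$, and
\begin{equation}\label{pair}
\dim V'-\dim V=\dim V'_0+\dim\big((V':x)/V\big).
\end{equation}
We also note that $\partial V>0$ if $V\ne0$. Otherwise a nonconstant quotient of two linear
forms would act on $V$ and have an eigenvector.

For general $x$, the dimensions of all the spaces $V:x^i$ are minimal. Moreover $X_x$ is a
variety of degree $e$ if $m\ge2$, and it consists of $e$ reduced points if $m=1$.

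\begin{lemma}\label{derivative}
For general $x$ and all $i\ge1$, one has $BV_i\subset V_{i-1}$.
\end{lemma}
\begin{proof}
Let $\ell\in B$ and $g\in V:x^i$. The space $V:(x+\varepsilon\ell)^i$ is the kernel of a
linear map whose rank is constant near $\varepsilon=0$. So there is a holomorphic family
$g_\varepsilon$ with $g_0=g$ and $(x+\varepsilon\ell)^ig_\varepsilon\in V$. Differentiating
at $\varepsilon=0$ gives $x^{i-1}(i\ell g+x\dot g)\in V$. Hence the restriction of $\ell g$
to $X_x$ lies in $V_{i-1}$.
\end{proof}

\begin{lemma}\label{curve}
If $m=1$ and $\dim V>e(e-1)$, then $\dim V_0=e$ for general $x$.
\end{lemma}
\begin{proof}
Each slice has dimension at most $e$. So there is $i\ge e-1$ with $V_i\ne0$ for general
$x$. The pairs $(x,p)$ with $x$ general and $p\in X_x$ form an irreducible variety, since
they form an open subset of a vector bundle over $X$. The pairs such that $V_i$ vanishes at
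$p$ form a proper closed subset. This subset does not dominate $B$, for dimension reasons.
Hence, for general $x$, the space $V_i$ vanishes at no point of $X_x$. Forms of degree
$i\ge e-1$ separate $e$ points, so $\dim B^iV_i=e$. Now use Lemma \ref{derivative}.
\end{proof}

\begin{theorem}\label{exact}
Let $P$ be an integer-valued polynomial with leading term $e\,t^m/m!$. There is an integer
$j_0$, depending only on $P$, such that the following hold whenever $j\ge j_0$ and
$\dim V\ge P(j)$.
\begin{itemize}
\item[(i)] $\dim BV\ge P(j+1)$.
\item[(ii)] If equality holds, then for all $i\ge0$ we have $\dim B^iV=P(j+i)$ and
$B^iV=H^0(X,F(i))$, where $F\subset L$ is the subsheaf generated by $V$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider the graded $\mathrm{Sym}(B)$-module $M=\bigoplus_{i\ge0}B^iV$. By induction on
$m$, we prove (i) and the following statement.
\begin{itemize}
\item[(ii$'$)] If equality holds in (i), then $M$ has a linear resolution and
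$\dim M_i=P(j+i)$ for all $i\ge0$.
\end{itemize}
This implies (ii). Indeed, $M$ has positive depth, so if it is $0$-regular then it agrees
in degrees $\ge0$ with the module of sections of its sheaf $F$.

Put $Q(t)=P(t)-P(t-1)$ and let $x$ be general. If $m\ge2$, let $j_1$ be the constant given
by induction for $Q$, enlarged so that $Q(j_1)\ge1$. If $m=1$, then $Q=e$. In this case (i)
and (ii$'$) hold on $X_x$ for a trivial reason: a space of dimension $e$ generates the
direct sum of the coordinate rings of the $e$ points.

We claim that $\dim V_0\ge Q(j)$ when $j$ is large. For $m=1$ this is Lemma \ref{curve}.
Let $m\ge2$ and suppose that $\dim V_0<Q(j)$. Since $B^iV_i\subset V_0$, induction gives
$\dim V_i\le Q(j-i)-1$ for $0\le i\le j-j_1$. The dimensions of the nonzero slices strictly
decrease, because $BV_i\subset V_{i-1}$. So the remaining slices have total dimension at
most $Q(j_1)^2$. By \eqref{sum},
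\[ \dim V\le P(j)-P(j_1-1)-(j-j_1+1)+Q(j_1)^2 . \]
This is less than $P(j)$ once $j$ exceeds a bound depending only on $P$. The claim follows.

By \eqref{pair} and induction,
\[ \dim BV\ge\dim V+\dim BV_0\ge P(j)+Q(j+1)=P(j+1). \]
This proves (i). Suppose that equality holds. Then $\dim V=P(j)$, $BV:x=V$ and
$\dim BV_0=Q(j+1)$. By induction, the module $\overline M$ generated by $V_0$ has a linear
resolution, and $\dim\overline M_i=Q(j+i)$.

The surjection $M/xM\to\overline M$ is bijective in degree $1$. Hence its kernel $K$ in
degree $0$ is annihilated by $B$. So $M/xM=K\oplus M'$, where $M'$ is generated by a
complement of $K$ in $V$. The map $M'\to\overline M$ is bijective in degrees $0$ and $1$,
and the relations of $\overline M$ are generated in degree $1$. Therefore this map is an
isomorphism. Thus $M/xM$ has a linear resolution. So does $M$, since $x$ is a nonzerodivisor
on $M$. Finally, $\dim M_i-\dim M_{i-1}=Q(j+i)$ for $i\ge1$, which gives (ii$'$).
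\end{proof}

For a linear system $T$ on a variety of dimension $k\ge1$ and degree $e$, define its
\emph{radius} $r(T)\ge0$ by $\dim T=v_k(r(T))$.

\begin{corollary}\label{radius}
There is a constant $c$, depending only on $k$ and $e$, such that the following hold for
every $T\ne0$.
\begin{itemize}
\item[(i)] $r(B^iT)\ge r(T)+i-c$ for all $i\ge0$.
\item[(ii)] If $k\ge2$, then $r(T)\le r(T_0)+c$ for general $x$.
\item[(iii)] $\partial T\ge v_{k-1}(r(T)-c)$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Apply Theorem \ref{exact} to $P(t)=e\binom{t+k}{k}$, which satisfies
$v_k(t)\le P(t)\le v_k(t+k)$ for $t\ge0$. If $j=\lfloor r(T)\rfloor-k\ge j_0$, then
$\dim B^iT\ge P(j+i)$, and (i) follows. Otherwise $r(T)$ is bounded. Since nonzero spaces
have positive growth, the dimension reaches $P(j_0)$ after at most $P(j_0)$ multiplications
by $B$, and then the theorem applies.

(ii) By Lemma \ref{derivative} and (i), every nonzero slice satisfies
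$r(T_i)\le r(T_0)+c-i$. Hence
\[ \dim T\le\sum_{i\ge0}v_{k-1}(r(T_0)+c-i)\le v_k(r(T_0)+c+1). \]
Now enlarge $c$.

(iii) By \eqref{pair} we have $\partial T\ge\dim T_0$. Use (ii), or Lemma \ref{curve} if
$k=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}
In this section $X$ is smooth, and $y$ and $\eta$ are as in the theorem. Note that
$\eta y\ge1$. The constants implied by $O(\,)$ depend only on $X\subset\PP^N$ and the norm.
They may grow at each application of a lemma, but the number of applications is bounded in
terms of $m$. The number $\eta_0$ is chosen last, and is as small as needed. We fix one
constant $c$ for which Corollary \ref{radius} holds for all $k\le m$.

The plan is to cut $V$ down to a curve, where integrality forces the growth to be exactly
minimal. This gives a divisor on a general curve section. We show that these divisors come
from a single divisor $E$ on $X$, and then we go back up one dimension at a time.

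Let $Y$ be a smooth linear section of $X$ of dimension $k\ge1$, and let
$2^{-m}y\le z\le y$. A pair $(T,T')$ of linear systems on $Y$ with $BT\subset T'$ is called
\emph{almost minimal of radius $z$} if
\[ \dim T=v_k(z)+O(\eta y^k),\qquad \dim T'-\dim T\le v_{k-1}(z)+O(\eta y^{k-1}). \]

\begin{lemma}\label{slice}
Let $k\ge2$, let $(T,T')$ be almost minimal of radius $z\ge2^{1-m}y$, and let $x$ be
general. Then:
\begin{itemize}
\item[(i)] $\dim\big((T':x)/T\big)=O(\eta y^{k-1})$;
\item[(ii)] for $0\le i\le z/2$, one has $\dim T_i=v_{k-1}(z-i)+O(\eta y^{k-1})$ and
$\dim(T:x^i)=v_k(z-i)+O(\eta y^k)$;
\item[(iii)] for some $0\le i\le z/2$, the pair $(T_i,T'_i)$ is almost minimal of radius
$z-i$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $r_i=r(T_i)$. Since $\dim T'_0\ge\dim T_0$, equation \eqref{pair} gives
$r_0\le z+O(\eta y)$. Corollary \ref{radius}(ii) gives $r_0\ge z-O(\eta y)$. Substituting
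this into \eqref{pair} proves (i).

By Lemma \ref{derivative} and Corollary \ref{radius}(i),
\begin{equation}\label{slope}
r_l\le\max\{0,\;r_i+c-(l-i)\}\qquad(l\ge i).
\end{equation}
In particular $r_i\le z-i+O(\eta y)$ for $i\le z/2$. For the opposite inequality, suppose
that $r_i=r_0-i-\varphi$ with $\varphi\ge0$, and put $t=r_0+c+1-i$. Bound the slices before
the $i$th by \eqref{slope} starting from $r_0$, and the others by \eqref{slope} starting
from $r_i$. Comparing sums with integrals gives
\[ \dim T\le v_k(r_0+c+1)-v_k(t)+v_k(t-\varphi). \]
Hence $v_k(t)\,\varphi/t\le v_k(t)-v_k(t-\varphi)=O(\eta y^k)$. Since $t$ is comparable
with $y$, we get $\varphi=O(\eta y)$. This proves the first formula in (ii). The second
follows from the first and \eqref{sum}.

Put $I=\lfloor z/2\rfloor$. Since $T:x^I\subset T':x^{I+1}$, equation \eqref{sum} and (ii)
give
\begin{align*}
\sum_{i=0}^I(\dim T'_i-\dim T_i)&\le\dim T'-\dim T-\dim T_I\\
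&\le v_{k-1}(z)-v_{k-1}(z-I)+O(\eta y^{k-1})\\
&=\sum_{i=0}^Iv_{k-2}(z-i)+O(\eta y^{k-1}).
\end{align*}
So some $i\le I$ satisfies $\dim T'_i-\dim T_i\le v_{k-2}(z-i)+O(\eta y^{k-2})$. Together
with (ii), this proves (iii).
\end{proof}

For $\xi=(x_m,\dots,x_2)\in B^{m-1}$, put $X_m=X$ and $X_{k-1}=X_k\cap\{x_k=0\}$. For
general $\xi$, each $X_k$ is a smooth variety of dimension $k$. Given nonnegative integers
$u=(u_m,\dots,u_2)$, take the $u_m$th slice of $V$ with respect to $x_m$, then the
$u_{m-1}$th slice of the result with respect to $x_{m-1}$, and so on. This gives a linear
system $V_u(\xi)$ on the curve $X_1$.

\begin{lemma}\label{lifting}
Let $m\ge2$. Suppose that, for general $\xi$, the systems $V_u(\xi)$ and $(BV)_u(\xi)$ are
nonzero and have the same base divisor $E_\xi$. Then there is a unique effective divisor $E$
on $X$ such that $E_\xi=E\cap X_1$ for general $\xi$.
\end{lemma}

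\begin{proof}
Uniqueness is clear. For existence, we first describe $V_u(\xi)$ locally. Let $p\in X_1$,
and choose $x_0\in B$ with $x_0(p)\ne0$. Put $t_k=x_k/x_0$ for $2\le k\le m$, and complete
these functions by $t_1$ to holomorphic coordinates centered at $p$. Trivialize $L$ near
$p$, and trivialize $\OO_X(1)$ by $x_0$. Expand a section as $f=\sum_wt^w\phi_w(t_1)$, where
$t^w=t_m^{w_m}\cdots t_2^{w_2}$ and the exponents $w$ are ordered lexicographically. Let
$A(\xi)\subset V$ consist of those $f$ with $\phi_w=0$ for all $w<u$. This space does not
depend on the local choices, and $V_u(\xi)$ is locally the space of coefficients $\phi_u$ of
its elements. The same description applies to $BV$.

Choose a dense open set $\Omega\subset B^{m-1}$ over which the spaces $A(\xi)$ form a vector
bundle and the hypotheses hold. After shrinking $\Omega$, the pairs $(\xi,p)$ with
$p\in\operatorname{Supp}E_\xi$ form a finite \'etale cover of $\Omega$, and the multiplicity
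of $p$ in $E_\xi$ is constant on each component of this cover. Let $\mathcal E$ be a
component, with multiplicity $\mu$. We claim that the differential of the projection
$\mathcal E\to X$ has rank at most $m-1$ everywhere.

Fix $(\xi,p)\in\mathcal E$ and an index $2\le k\le m$. Choose $f\in A(\xi)$ whose
coefficient $\phi_u$ has order exactly $\mu$ at $p$. For $\ell\in B$, let $\xi_\varepsilon$
be obtained by replacing $x_k$ with $x_k+\varepsilon\ell$. Choose holomorphic families
$f_\varepsilon\in A(\xi_\varepsilon)$ and $(\xi_\varepsilon,p_\varepsilon)\in\mathcal E$
with $f_0=f$ and $p_0=p$. In the coordinates obtained by replacing $t_k$ with
$t_k+\varepsilon\ell/x_0$, the section $f_\varepsilon$ is a series
\[ \Phi_\varepsilon=t^u\phi_\varepsilon(t_1)+(\text{terms with }w>u). \]
Here $\phi_\varepsilon=(t_1-s(\varepsilon))^\mu g_\varepsilon(t_1)$, where
$s(\varepsilon)=t_1(p_\varepsilon)$ and $g_0(0)\ne0$. Denote derivatives at $\varepsilon=0$
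by a dot, with the direction $\ell$ as a subscript. Then $\dot f_\ell\in V$, and
\[ \dot f_\ell=\dot\Phi_\ell+\frac{\ell}{x_0}\,\frac{\partial\Phi_0}{\partial t_k}. \]
Apply this also with $x_0$ in place of $\ell$. The last terms cancel in
$x_0\dot f_\ell-\ell\dot f_{x_0}\in BV$. So this section has local expression
$\dot\Phi_\ell-(\ell/x_0)\dot\Phi_{x_0}$, which has no terms with $w<u$. Consequently
\[ \dot\phi_\ell-(\ell/x_0)|_{X_1}\,\dot\phi_{x_0} \]
represents an element of $(BV)_u(\xi)$. By hypothesis it has order at least $\mu$ at $p$.

Now suppose that $\ell(p)=0$. Since $\dot\phi_{x_0}$ has order at least $\mu-1$, it follows
that $\dot\phi_\ell$ has order at least $\mu$. This means that $\dot s=0$. Moreover
$t_k(p_\varepsilon)=-\varepsilon(\ell/x_0)(p_\varepsilon)$ vanishes to second order in
$\varepsilon$, and the remaining coordinates of $p_\varepsilon$ are zero. Hence $\dot p=0$.
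Thus the differential kills all $(\ell_m,\dots,\ell_2)\in B^{m-1}$ whose entries vanish at
$p$. These form a subspace of codimension $m-1$, and the claim follows.

The closure $\Gamma$ of the image of $\mathcal E$ is therefore a proper subvariety of $X$.
The pairs $(\xi,p)\in B^{m-1}\times X$ with $x_m(p)=\dots=x_2(p)=0$ form a vector bundle
over $X$, and $\mathcal E$ has codimension one in it. Hence $\Gamma$ is a prime divisor, and
$\mathcal E$ is the whole part of the preimage of $\Gamma$ lying over $\Omega$. In
particular, different components give different divisors. Put $E=\sum\mu\Gamma$, summed over
the components. A general $X_1$ meets these divisors transversally, so $E\cap X_1=E_\xi$.
\end{proof}

\begin{lemma}\label{hodge}
Let $m\ge2$, let $Y$ be a smooth surface cut out on $X$ by $m-2$ hyperplanes, and let
$2^{-m}y\le z\le y$. Suppose that a line bundle $D$ on $X$ satisfies
\[ D\cdot H^{m-1}=ez+O(\eta y),\qquad h^0(Y,D)\ge v_2(z)-O(\eta y^2). \]
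Then $\|c_1(D)-zH\|=O(\sqrt\eta\,y)$.
\end{lemma}

\begin{proof}
We compute intersection numbers on $Y$. By adjunction there is an integer $a\ge1$, depending
only on $X\subset\PP^N$, such that $K_Y+aH$ has a nonzero section and $aH-K_Y$ is nef. Write
$D|_Y=M+Z$, where $M$ is the moving part and $Z$ is the fixed part. Then $M$ is nef and
$M\cdot H\le ez+O(\eta y)$. Kodaira vanishing and Riemann--Roch give
\[ h^0(Y,D)=h^0(Y,M)\le\chi(Y,K_Y+M+aH)\le M^2/2+O(y). \]
Hence $M^2\ge ez^2-O(\eta y^2)$. By the Hodge index theorem $(M\cdot H)^2\ge eM^2$. So
$M\cdot H\ge ez-O(\eta y)$, and therefore $Z\cdot H=O(\eta y)$.

Every irreducible curve $\Gamma\subset Y$ satisfies
$\Gamma^2\ge-2-K_Y\cdot\Gamma\ge-(a+2)(H\cdot\Gamma)^2$. Thus
$Z^2\ge-(a+2)(Z\cdot H)^2$, and
\[ (D|_Y)^2\ge M^2+Z^2\ge ez^2-O(\eta y^2). \]
It follows that $\alpha=c_1(D)-zH$ satisfies $\alpha\cdot H^{m-1}=O(\eta y)$ and
$\alpha^2\cdot H^{m-2}\ge-O(\eta y^2)$ on $X$. The quadratic form $\beta^2\cdot H^{m-2}$ is
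negative definite on the hyperplane $\beta\cdot H^{m-1}=0$ of $N^1(X)$. This gives the
assertion.
\end{proof}

The next lemma passes from a divisibility property on general hyperplane sections to the
same property on the whole variety.

\begin{lemma}\label{glue}
Let $Y$ be a smooth linear section of $X$ of dimension $k\ge2$. Let $T\subset H^0(Y,L')$ for
a line bundle $L'$, let $E$ be an effective divisor on $Y$, and put $D=L'(-E)$. Let $J\ge1$
be an integer such that $JH-D$ is ample. Suppose that, for general $x$, the subspace
$T_0\cap H^0(Y_x,D)$ has codimension at most $\rho$ in $T_0$, where $\rho=v_{k-1}(r)$ and
$r\ge0$. Then $T\cap H^0(Y,D)$ has codimension at most $J\rho+v_k(r+c)$ in $T$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a section defining $E$. Choose general $\ell_1,\dots,\ell_J\in B$, and put
$\pi=\ell_1\cdots\ell_J$ and $Z=Y\cap\{\pi=0\}$. Let $T^\circ$ be the subspace of those
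$f\in T$ that vanish on each of the schemes $E\cap\{\ell_a=0\}$. Its codimension in $T$ is
at most $J\rho$.

The scheme $E$ is Cohen--Macaulay, and no two of the $\ell_a$ have a common component on it.
Hence the intersection of the ideals generated by the $\ell_a$ in $\OO_E$ is generated by
$\pi$. So each $f\in T^\circ$ lies locally in the ideal $(\sigma,\pi)$. As $\sigma$ is a
nonzerodivisor on $Z$, we have $f|_Z=\sigma h$ for a unique $h\in H^0(Z,D)$. By Kodaira
vanishing, $H^0(Y,D-JH)=H^1(Y,D-JH)=0$. Thus $h$ extends uniquely to a section
$\Phi(f)\in H^0(Y,D)$. The map
\[ \Psi(f)=f-\sigma\Phi(f) \]
is linear on $T^\circ$, and its values are divisible by $\pi$.

Let $x$ be general, and suppose that $f\in T^\circ$ restricts to a multiple of $\sigma$ on
$Y_x$. Then $\Psi(f)|_{Y_x}$ is divisible by both $\sigma$ and $\pi$, which have no common
component on the smooth variety $Y_x$. So it is $\sigma\pi$ times a section of $D-JH$ on
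$Y_x$. Such a section is zero, since $\dim Y_x\ge1$. Therefore the restriction of
$\Psi(T^\circ)$ to $Y_x$ has dimension at most $\rho$. By Corollary \ref{radius}(ii),
$\dim\Psi(T^\circ)\le v_k(r+c)$. The kernel of $\Psi$ is contained in $T\cap H^0(Y,D)$, and
the lemma follows.
\end{proof}

\begin{theorem}\label{main}
Suppose that $X$ is smooth. There are constants $C,\eta_0>0$, depending only on
$X\subset\PP^N$ and the norm, with the following property. Let $y>0$ and $\delta\ge0$
satisfy
\[ \dim V=v_m(y),\qquad \partial V\le(1+\delta)\,v_{m-1}(y),\qquad
\eta:=\delta+1/y\le\eta_0 . \]
Then there is an effective divisor $E$ such that $D=L(-E)$ satisfies the following.
\begin{itemize}
\item[(i)] $\dist(V,H^0(X,D))\le C\eta\dim V$.
\item[(ii)] The class $\alpha=c_1(D)-yH$ satisfies $|\alpha\cdot H^{m-1}|\le C\eta y$ and
$\|\alpha\|\le C\sqrt{\eta}\,y$.
\item[(iii)] The space $V^*=V\cap H^0(X,D)$ satisfies
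$|\dim B^iV^*-v_m(y+i)|\le C\eta\,v_m(y+i)$ for all $i\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{[Step 1]} We construct $E$. Let $\xi$ be general. The pair
$(T^m,U^m)=(V,BV)$ is almost minimal of radius $z_m=y$. By Lemma \ref{slice}(iii), we can
successively choose $u_m,\dots,u_2$ so that the slices
\[ T^{k-1}=(T^k)_{u_k},\qquad U^{k-1}=(U^k)_{u_k} \]
with respect to $x_k$ form an almost minimal pair on $X_{k-1}$ of radius
$z_{k-1}=z_k-u_k\ge z_k/2$. The dimensions of the iterated slices are constant on a dense
open set of $\xi$, so $u$ can be chosen independently of $\xi$. We have
$T^k\subset H^0(X_k,L_k)$, where $L_k=L(z_k-y)$.

On the curve $X_1$ we have $\dim U^1-\dim T^1\le e+O(\eta)<e+1$, and $\dim T^1$ is large.
Apply Theorem \ref{exact} to the polynomials $et+b$ with $0\le b<e$. It shows that
$U^1=BT^1$, and that
\[ T^1=H^0(X_1,L_1(-E_\xi)),\qquad \chi(X_1,L_1(-E_\xi))=\dim T^1, \]
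where $E_\xi$ is the base divisor of $T^1$. Since $U^1=BT^1$, this is also the base divisor
of $U^1$. Lemma \ref{lifting} gives an effective divisor $E$ on $X$ with $E\cap X_1=E_\xi$
for general $\xi$. (If $m=1$, take $E=E_\xi$.)

Put $D_k=L_k(-E)$, so that $D_m=D$. Then $c_1(D_k)=z_kH+\alpha$ for all $k$. By
Riemann--Roch on $X_1$,
\begin{equation}\label{degree}
\alpha\cdot H^{m-1}=O(\eta y).
\end{equation}

\textbf{[Step 2]} We prove (ii). If $m=1$, it follows from \eqref{degree}. Let $m\ge2$. Fix
a general $X_2$, and write $T=T^2$, $U=U^2$ and $i=u_2$. Choose general $x,x'\in B$. For
$0\le a\le i$, put
\[ W_a=\{h\in H^0(X_2,L_1)\mid x^{i-b}(x')^bh\in T\ \text{ for } 0\le b\le a\}. \]
Thus $W_0=T:x^i$. If $a<i$ and $h\in W_a$, then $x^{i-a}(x')^{a+1}h\in BT\subset U$. So
multiplication by $x^{i-a-1}(x')^{a+1}$ induces a map $W_a\to(U:x)/T$ with kernel $W_{a+1}$.
By Lemma \ref{slice}(i) and (ii),
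\[ \dim W_i\ge\dim(T:x^i)-i\dim\big((U:x)/T\big)\ge v_2(z_1)-O(\eta y^2). \]

If $h\in W_i$, then $(x'')^ih\in T$ for every $x''$ in the pencil spanned by $x$ and $x'$.
So, for general $x''$ in this pencil, the restriction of $h$ to $X_2\cap\{x''=0\}$ lies in
the $i$th slice of $T$. It therefore vanishes on the restriction of $E$. These curves meet
each component of $E\cap X_2$ transversally at a general point. Hence $h$ vanishes on the
divisor $E\cap X_2$, with its multiplicities. Thus
$h^0(X_2,D_1)\ge v_2(z_1)-O(\eta y^2)$. By \eqref{degree} and Lemma \ref{hodge}, we get
$\|\alpha\|=O(\sqrt\eta\,y)$. This proves (ii).

Put $J=\lceil2y\rceil$. The ample cone is open and $\eta$ is small. So (ii) shows that
$JH-D_k$ is ample on $X$, and that $D_k+iH-K_{X_k}$ is ample on $X_k$ for all $i\ge0$. Use
Kodaira vanishing and Riemann--Roch on $X_k$, and expand $((z_k+i)H+\alpha)^k\cdot H^{m-k}$.
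The term linear in $\alpha$ is controlled by \eqref{degree}, and the higher terms by
$\|\alpha\|^2=O(\eta y^2)$. We obtain
\begin{equation}\label{rr}
h^0(X_k,D_k+iH)=(1+O(\eta))\,v_k(z_k+i)\qquad(i\ge0).
\end{equation}

\textbf{[Step 3]} We show by induction on $k$ that, for general $\xi$,
\begin{equation}\label{ascent}
\dim\big(T^k\cap H^0(X_k,D_k)\big)\ge v_k(z_k)-O(\eta y^k).
\end{equation}
For $k=1$ this holds by Step 1. Let $k\ge2$, fix a general $X_k$, and write $T=T^k$. For
general $x_k$, the space $W=T^{k-1}\cap H^0(X_{k-1},D_{k-1})$ has radius at least
$z_{k-1}-O(\eta y)$, by induction. By Lemma \ref{derivative},
\[ B^{u_k}W\subset T_0\cap H^0(X_{k-1},D_k). \]
By Corollary \ref{radius}(i), the left side has radius at least $z_k-O(\eta y)$. On the
other hand, $\dim T_0=v_{k-1}(z_k)+O(\eta y^{k-1})$ by Lemma \ref{slice}(ii). Hence the
hypothesis of Lemma \ref{glue} holds with $\rho=O(\eta y^{k-1})$, that is, with
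$r=O(\eta^{1/(k-1)}y)$. So the codimension of $T\cap H^0(X_k,D_k)$ in $T$ is at most
\[ J\rho+v_k(r+c)=O(\eta y^k). \]
This proves \eqref{ascent}.

\textbf{[Step 4]} Take $k=m$. By \eqref{rr} and \eqref{ascent}, each of $V$, $H^0(X,D)$ and
their intersection $V^*$ has dimension $(1+O(\eta))v_m(y)$. This gives (i). In (iii), the
lower bound for $\dim B^iV^*$ follows from Corollary \ref{radius}(i). The upper bound
follows from \eqref{rr}, since $B^iV^*\subset H^0(X,D+iH)$.
\end{proof}

\section{Almost Gotzmann spaces of the polynomial ring}
We now take $X=\PP^m$ and $R=\CC[x_1,\dots,x_n]$, where $m=n-1$.

\begin{proposition}\label{poly}
There is a constant $C_n$ with the following property. Let $V\subset R_d$ have dimension
$a>0$, let $\delta\ge0$, and suppose that
\[ \dim R_1V-a\le(1+\delta)(a\up{m}-a). \]
Then there are an integer $0\le j\le d$ and a form $G\ne0$ of degree $d-j$ such that
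\[ \dist(V,G\,R_j)\le C_n\,(\delta+a^{-1/m})\,a. \]
If $V$ is spanned by monomials, then $G$ can be taken to be a monomial.
\end{proposition}

\begin{proof}
Write $a=v_m(y)$. If $\Lambda$ is a lexsegment of dimension $a$, then $a\up{m}-a$ is the
dimension of the restriction of $R_1\Lambda$ to $x_n=0$. So this quantity is nondecreasing
in $a$. Comparing with the dimension of $R_{\lceil y\rceil}$ gives
\[ a\up{m}-a\le\binom{\lceil y\rceil+m}{m-1}=(1+O(1/y))\,v_{m-1}(y). \]
Hence the growth hypothesis of Theorem \ref{main} holds with $\eta=O(\delta+1/y)$. If
$\eta>\eta_0$, take $j=0$ and any nonzero $G\in V$, chosen to be a monomial when $V$ is
monomial. The bound then holds for a suitable $C_n$. Otherwise, let $G$ be an equation of
the divisor $E$.

The divisor $E$ constructed in Step 1 is determined by $V$ and the multi-index $u$. If $V$
is monomial, then $E$ is therefore invariant under the diagonal torus, and $G$ is a
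monomial.
\end{proof}

Let $m\ge2$, and write $N_j=\dim R_j$, with $N_j=0$ for $j<0$. The term $a^{-1/m}$ in the
proposition cannot be reduced in order. Indeed, a lexsegment whose dimension lies halfway
between $N_j$ and $N_{j+1}$ has $\delta=0$. Its dimension differs from every $N_l$ by an
amount of order at least $a^{1-1/m}$. The following examples concern the other error terms
and persistence.

\begin{exam}
The dependence on $\delta$ cannot be better than linear. Fix $0<\varepsilon\le1/4$, and put
$b=\lceil\varepsilon d\rceil$. Let $V\subset R_d$ be the space of forms having multiplicity
at least $b$ at a fixed point. Then $\dim V=N_d-N_{b-1}$ and $\partial V=N_{d+1}-N_d$. So we
may take $\delta=O(\varepsilon^m)$ when $d$ is large.

A form $G$ of degree $g\le d$ has multiplicity at most $g$ at the point. Therefore
$\dim(V\cap G\,R_{d-g})\le N_{d-g}-N_{b-g-1}$, and
\[ \dist(V,G\,R_{d-g})\ge N_{b-1}+(N_d-N_{d-g})-2(N_{b-1}-N_{b-g-1}). \]
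Since $b\le d/2$ and $m\ge2$, we have $N_{d-i}-N_{d-i-1}\ge2(N_{b-1-i}-N_{b-2-i})$ for
$0\le i<g$. Summing over $i$ shows that the distance is at least $N_{b-1}$, which has order
$\varepsilon^m\dim V$.
\end{exam}

\begin{exam}
The square root in Theorem \ref{main}(ii) is needed. Let $X=\PP^1\times\PP^1\subset\PP^3$
and $V=H^0(X,\OO(j+b,j-b))$, where $\sqrt j\le b$ and $b/j$ is small. Then
$y^2=(j+1)^2-b^2$ and $\partial V=2j+3$. So we may take $\eta=O(b^2/j^2)$. The bound on
$\alpha\cdot H$ forces the bidegree of the effective divisor $E$ to be $O(b^2/j)$. Hence
$\|\alpha\|$ has order $b$, which is at least a constant times $\sqrt\eta\,y$.
\end{exam}

\begin{exam}
In Theorem \ref{main}(iii) it is necessary to pass to a subspace. Let $m\ge2$ and
$V=G\,R_j+\CC F$, where $\deg G>j$ and $F$ is a form of degree $\deg G+j$ coprime to $G$.
Then $\partial V=N_{j+1}-N_j+m$, so $\eta=O(1/j)$. But $\dim R_jV=N_{2j}+N_j$. This exceeds
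$v_m(y+j)$ by a factor tending to $1+2^{-m}$.
\end{exam}

\end{document}
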